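\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\n}{{\vec n}}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\title{Uniform Strong Asymptotics in Angelesco Systems\\ via the Loop Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two complex measures on disjoint real intervals whose densities are analytic and have no zeros. Yattselev proved that the strong asymptotic formulae for the corresponding type~II multiple orthogonal polynomials hold uniformly in the multi-index $(n_1,n_2)$, with explicit rates. We give a short proof of this theorem that uses no Riemann--Hilbert analysis, special functions, or Riemann surfaces. The errors are bounded in terms of $n_1+n_2$ rather than $\min\{n_1,n_2\}$.
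\end{abstract}

\section{Main results}

\subsection{Multiple orthogonal polynomials}

Given complex measures $\mu_1,\mu_2$ on the real line and a multi-index $\n=(n_1,n_2)$, the type~II multiple orthogonal polynomial $P_\n(x)$ is the monic polynomial of least degree for which
\begin{equation}\label{ortho}
\int x^lP_\n(x)\,\dd\mu_i(x)=0,\qquad 0\le l<n_i,\quad i\in\{1,2\}.
\end{equation}
Its degree does not exceed $|\n|:=n_1+n_2$, and $\n$ is called \emph{normal} in the case of equality. We always take $n_1,n_2\ge1$.

\subsection{Angelesco systems}

Throughout the paper
\begin{equation}\label{mus}
\dd\mu_i(x)=-\rho_i(x)\frac{\dd x}{2\pi\ic},\qquad x\in\Delta_i=[\alpha_i,\beta_i],\qquad \beta_1<\alpha_2,
\end{equation}
where $\rho_i(z)$ is holomorphic and zero-free near $\Delta_i$. No positivity is assumed.

For positive measures on disjoint intervals, normality goes back to Angelesco \cite{Ang} and weak asymptotics to Gonchar and Rakhmanov \cite{GR}. Strong asymptotics for positive measures of Szeg\H{o} type was found in \cite{Ap} on the diagonal and in \cite{ADY24} when $n_1/|\n|$ has a limit in $(0,1)$. The recent paper \cite{DY} prepares scalar results for the limits $0$ and $1$. These works give no rates of convergence. Analytic densities were treated by Riemann--Hilbert analysis: complex ones along non-marginal rays in \cite{Y16}, and positive ones along all rays in \cite{ADY21}. Finally, Yattselev \cite{Y25} obtained error bounds uniform in $\n$ for all systems \eqref{mus}. His proof analyzes a $3\times3$ problem with Bessel, Airy and Painlev\'e XXXIV parametrices, and relies on estimates from \cite{ADY21} for local conformal maps and for functions on a degenerating Riemann surface. Our goal is a simpler proof of his main theorem, \cite[Theorem~1.1]{Y25}.

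\subsection{Equilibrium measures}\label{ss:eq}

Write $V^\omega(z):=-\int\log|z-x|\,\dd\omega(x)$. We recall the potential theory needed to state the theorem; see \cite{GR} and \cite[Propositions~4.1 and~4.2]{ADY21}. For every $c\in(0,1)$ there is exactly one pair of positive measures $\omega_{c,1}$, $\omega_{c,2}$ on $\Delta_1$, $\Delta_2$, of masses $c$, $1-c$, such that for some constants $\ell_{c,i}$
\begin{equation}\label{equil}
2V^{\omega_{c,i}}+V^{\omega_{c,3-i}}\ge\ell_{c,i}\ \text{ on }\Delta_i,\quad\text{with equality on }\Delta_{c,i}:=\operatorname{supp}\omega_{c,i}.
\end{equation}
These measures are weak$^*$ continuous in $c$, and $\Delta_{c,1}=[\alpha_1,\beta_{c,1}]$, $\Delta_{c,2}=[\alpha_{c,2},\beta_2]$. There are critical values $0<c^*<c^{**}<1$ such that $\beta_{c,1}$ increases strictly and continuously on $(0,c^*]$ and equals $\beta_1$ for $c\ge c^*$. Symmetrically, $\alpha_{c,2}$ equals $\alpha_2$ for $c\le c^{**}$ and increases strictly and continuously on $[c^{**},1)$.

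\subsection{Main asymptotic terms}\label{ss:terms}

Let $c=c(\n):=n_1/|\n|$. Let $w_{c,i}(z)=z+\cO(1)$ be the square root, holomorphic off $\Delta_{c,i}$, of the monic quadratic vanishing at the endpoints of $\Delta_{c,i}$. The functions $\cP_{\n,1}(z)$, $\cP_{\n,2}(z)$ are determined by the following conditions:
\begin{itemize}\itemsep0pt
\item[(a)] $\cP_{\n,i}(z)$ is holomorphic and zero-free in $\C\setminus\Delta_{c,i}$, and $z^{-n_i}\cP_{\n,i}(z)\to1$ as $z\to\infty$;
\item[(b)] it has continuous traces on the interior of $\Delta_{c,i}$, where $\cP_{\n,i+}\cP_{\n,i-}\cP_{\n,3-i}\,\rho_i\,w_{c,i+}$ is a non-zero constant;
\item[(c)] $|\cP_{\n,i}(z)|$ is comparable to $|z-x|^{-1/4}$ near each endpoint $x$ of $\Delta_{c,i}$.
\end{itemize}
We prove existence and uniqueness in Section~\ref{ss:linear}. In \cite{Y25} the same symbols denote the normalized reciprocals of two branches of a function $S_c\Phi_\n$ on a three-sheeted surface. Those functions satisfy (a)--(c) by \cite[(1.22) and (1.25)]{Y25}, because the product of the three branches is $1$. So the two definitions agree.

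\subsection{Main theorem}

\begin{Theorem}\label{thm:main}
Let $\mu_1,\mu_2$ be as in \eqref{mus}. If $|\n|$ is large enough, then $\n$ is normal and $P_\n=P_{\n,1}P_{\n,2}$, where the $P_{\n,i}$ are monic polynomials such that, for every fixed $d>0$,
\begin{gather}
P_{\n,i}(z)=(1+o(1))\cP_{\n,i}(z),\label{main1}\\
P_{\n,i}(x)=(1+o(1))\cP_{\n,i+}(x)+(1+o(1))\cP_{\n,i-}(x).\label{main2}
\end{gather}
Here \eqref{main1} holds uniformly for $z\in\overline\C$ with $\dist(z,\Delta_{c(\n),i})\ge d$, and \eqref{main2} holds uniformly for $x\in\Delta_{c(\n),i}$ at distance at least $d$ from the endpoints of this interval. As $|\n|\to\infty$, the error terms are $\cO(|\n|^{-1/3})$ uniformly in $\n$. They are $\cO(|\n|^{-1})$ if $c(\n)$ stays a fixed distance away from $c^*$ and $c^{**}$.
\end{Theorem}

\begin{Remark}
In \cite[Theorem~1.1]{Y25} the same conclusions are drawn for small $\varepsilon_\n:=1/\min\{n_1,n_2\}$, with errors $\cO(\varepsilon_\n^{1/3})$ and $\cO(\varepsilon_\n)$. Since $|\n|^{-1}\le\varepsilon_\n$, Theorem~\ref{thm:main} contains that statement, and it also allows one of $n_1,n_2$ to stay bounded. The further results of \cite{Y25}, on type~I polynomials and recurrence coefficients, are not considered here.
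\end{Remark}

Each factor $P_{\n,i}$ is an ordinary orthogonal polynomial for the weight $\rho_iP_{\n,3-i}$. We exploit this through a fixed point argument, an idea of Aptekarev \cite{Ap} developed in \cite{ADY24}. By Heine's formula, an orthogonal polynomial for a complex weight is a ratio of two averages over a positive ensemble. We evaluate these averages by Johansson's loop equation method \cite{Joh}. The boundary terms and the inversion by a contour integral are as in \cite{BG}, where the equilibrium measure is fixed and off-critical. Variance bounds valid for all weights are familiar from \cite{BD1,BD2}. The points that appear to be new are the treatment of the critical endpoint in Lemmas~\ref{lem:wall} and~\ref{lem:mean}, and the use of Levinson's theorem to reach the real line with no loss in the rate.

\section{External field and Szeg\H{o} functions}\label{sec:field}

Sections~\ref{sec:field}--\ref{sec:op} concern $\Delta_1$. The reflection $x\mapsto-x$ gives their counterparts for $\Delta_2$. In these sections $c\in(0,1)$, and $N$ is a large real number such that $n:=cN$ is a positive integer. Neither the constants $C$ nor the lower bounds imposed on $N$ depend on $c$. We abbreviate
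\[
\Delta=[\alpha,\beta]:=\Delta_1,\quad S=[\alpha,b]:=\Delta_{c,1},\quad \omega:=\omega_{c,1},\quad\sigma:=\omega_{c,2},\quad w:=w_{c,1},\quad \ell:=\ell_{c,1},
\]
and put $\eta(z):=\dist(z,\Delta)$, $q(z):=(z-\alpha)(z-\beta)$, $\gamma:=(\alpha_2-\beta)/4$.

Let $\Gamma_r$ be the positively oriented ellipse $|z-\alpha|+|z-\beta|=(\beta-\alpha)\cosh r$, and let $\Omega_r$ be its interior. Fix $r_0>0$ so small that $\eta<\gamma$ and $\log\rho_1$ is holomorphic on the closure of $\Omega:=\Omega_{4r_0}$. For $r\le r_0$, the sets $\Delta,\Gamma_r,\Gamma_{2r},\Gamma_{3r},\Gamma_{4r}$ are at mutual distances at least $r^2/C$.

\subsection{External field}

Set
\[
V(z):=-\int\log(t-z)\,\dd\sigma(t),\qquad g(z):=\int\log(z-x)\,\dd\omega(x),\qquad \Phi(z):=e^{Ng(z)},
\]
so that $V=V^\sigma$ on $\Delta$ and $\Phi$ is holomorphic off $S$. Further, let
\begin{equation}\label{y}
y(z):=V'(z)-2g'(z)=\int\frac{\dd(2\omega+\sigma)(x)}{x-z}.
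\end{equation}
On $(b,\alpha_2)$ this is the derivative of $2V^\omega+V$.

\begin{Lemma}\label{lem:field}
There is $a\in(\alpha,\beta+2\gamma]$ such that $b=\min\{a,\beta\}$ and
\begin{equation}\label{M}
y(z)=\frac{(z-a)M(z)}{w(z)},\qquad \dd\omega(x)=\frac{(a-x)M(x)}{2\pi|w(x)|}\,\dd x\quad\text{on }S,
\end{equation}
where $M$ is holomorphic in $\Omega$, is positive at its real points, and satisfies $C^{-1}\le|M|\le C$. If $c$ is separated from $c^*$, then $a$ is separated from $\beta$.
\end{Lemma}

\begin{proof}
Let $\widehat\sigma$ be the balayage of $\sigma$ onto $S$. By \eqref{equil}, the potential of $2\omega+\widehat\sigma$ is constant on $S$, so this measure is $1+c$ times the arcsine distribution. The integrals of $(z-x)^{-1}$ against the arcsine distribution and against the balayage of a unit mass at $t>b$ are $1/w(z)$ and $(1-w(t)/w(z))/(z-t)$, respectively; see \cite[Section~II.4]{ST}. Hence
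\[
y=\frac mw,\qquad \dd\omega=-\frac{m\,\dd x}{2\pi|w|},\qquad\text{where}\quad m(z):=-(1+c)+\int\frac{w(t)\,\dd\sigma(t)}{t-z}.
\]
The function $m$ is uniformly bounded in $\Omega$ and increases strictly on $(-\infty,\alpha_2)$. Since $\omega\ge0$, we have $m(b)\le0$. If $b<\beta$, then $m(b)=0$ by the inequality in \eqref{equil}.

Suppose $m$ has a zero $a\in[b,\beta+2\gamma]$. Then $M(z):=m(z)/(z-a)$ is the integral of $(t-z)^{-1}$ against the positive measure $w(t)\,\dd\sigma(t)/(t-a)$ of mass $1+c$. This gives the bounds on $M$, because $\re(t-z)^{-1}\ge C^{-1}$ for $t\in\Delta_2$, $z\in\Omega$. If there is no such zero, then $b=\beta$, and we put $a:=\beta+2\gamma$. Now $m(a)<0$ and $\re(t-z)^{-1}\le(1-C^{-1})/(t-a)$. So $\re m\le-C^{-1}$ in $\Omega$, and the bounds on $M:=m/(z-a)$ follow again.

For $c<c^*$ the last claim is clear, as $a=\beta_{c,1}$. For $c>c^*$, the number $m(\beta)=(\beta-a)M(\beta)$ is continuous in $c$ and tends to $-2$ as $c\to1$, so it suffices to show that it is never zero. If it were, $y$ would be positive on $(\beta,\alpha_2)$, and $(\omega,\sigma)$ would also solve \eqref{equil} with $\Delta_1$ enlarged to $[\alpha,\beta+\gamma]$. Take $c'\in(c^*,c)$. By strict monotonicity, the first support in the enlarged problem with parameter $c'$ ends to the left of $\beta$. That solution then solves the original problem too, contradicting $\beta_{c',1}=\beta$.
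\end{proof}

The error terms are governed by
\begin{equation}\label{eps}
\xi:=\max\{a,\beta\},\qquad\delta:=|a-\beta|,\qquad\tau:=\max\{\delta,N^{-2/3}\},\qquad\epsilon:=\frac1{N\tau}.
\end{equation}
Thus $(CN)^{-1}\le\epsilon\le N^{-1/3}$, and $\epsilon=\cO(1/N)$ when $c$ is separated from $c^*$. Since $\{b,\xi\}=\{a,\beta\}$,
\begin{equation}\label{qy}
qy=(z-\xi)Mw\qquad\text{and}\qquad qy^2=(z-a)(z-\xi)M^2.
\end{equation}

\subsection{Szeg\H{o} functions}

The function $\phi(z):=(2z-\alpha-b+2w(z))/(b-\alpha)$ maps $\overline\C\setminus S$ onto the exterior of the unit disk. It satisfies $w\phi'=\phi$ and $\phi-\phi^{-1}=4w/(b-\alpha)$. Let $r\le r_0$ and $f\in H^\infty(\Omega_{4r})$, with supremum norm $\|f\|$. The interior of the ellipse $|\phi|=e^{4r}$ is obtained by shrinking $\Omega_{4r}$ towards $\alpha$, so it lies in $\Omega_{4r}$. Hence the Chebyshev coefficients in $f=\frac12\sum_{k\ge0}\hat f_k(\phi^k+\phi^{-k})$ satisfy $|\hat f_k|\le2\|f\|e^{-4kr}$, however short $S$ is. Define
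\[
\cS f:=-\frac12\sum_{k\ge1}\hat f_k\phi^{-k},\qquad \cQ(f):=\frac18\sum_{k\ge1}k\hat f_k^2=\frac12\oint_{\Gamma_{3r}}f\,(\cS f)'\,\frac{\dd z}{2\pi\ic}.
\]
Then $|\cS f|\le C\|f\|/r$ off $S$, and $|\cQ(f)|\le C\|f\|^2/r^2$. Moreover,
\begin{equation}\label{hol}
w\cdot\big((\cS f)'+f'/2\big)\quad\text{is holomorphic in }\Omega_{4r},
\end{equation}
because near $S$ it equals $\frac14\sum k\hat f_k(\phi^k+\phi^{-k})$. With the weight $W:=e^{-NV+f}$ we associate
\begin{equation}\label{Pf}
\cP=\cP[f]:=\Phi\,e^{\cS f}\big(1-\phi^{-2}\big)^{-1/2}.
\end{equation}
On $S$ we have $\phi_+\phi_-=1$, $\Phi_+\Phi_-=e^{N(V-\ell)}$, and $(\cS f)_++(\cS f)_-=\hat f_0-f$. Therefore, for some constant $\lambda\ne0$,
\begin{equation}\label{bv}
\cP_+\cP_-Ww_+\equiv\lambda\qquad\text{on }(\alpha,b).
\end{equation}

\section{Loop equation}

\subsection{Orthogonal polynomial ensembles}

The ensemble of a positive continuous weight $W$ is the probability measure on $\Delta^n$ with density proportional to $\prod_{j<k}(x_j-x_k)^2\prod_jW(x_j)$. It is determinantal, and its kernel is that of the orthogonal projection $\Pi$ of $L^2(W\dd x)$ onto polynomials of degree less than $n$; see \cite[Chapter~5]{Deift}. Consequently, the mean of $\sum_j\delta_{x_j}$ has density
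\begin{equation}\label{chris}
W(x)\max\Big\{|p(x)|^2:\ \deg p<n,\ \int_\Delta|p|^2W\,\dd x=1\Big\}.
\end{equation}
Also, with $\Var X:=\E|X-\E X|^2$, the variance of $\sum_jh(x_j)$ is the squared Hilbert--Schmidt norm of $(I-\Pi)h\Pi$. For $h(x)=(z-x)^{-1}$ this operator has rank one, since $(p(x)-p(z))/(z-x)$ is a polynomial of lower degree than $p$. Its norm is at most $1/\eta(z)$. Hence, \emph{for every positive weight},
\begin{equation}\label{var}
\Var H(z)\le\eta(z)^{-2},\qquad H(z):=\sum_j\frac1{z-x_j}.
\end{equation}

From now on $\E$ refers to the weight $e^{-NV}$. Put
\[
\nu(f):=\sum_jf(x_j)-N\int f\,\dd\omega,\qquad s(z):=H(z)-Ng'(z),\qquad D(z):=\E s(z).
\]
Note that $s(z)=\cO(z^{-2})$ at infinity and $\nu(f)=\oint f(z)s(z)\,\dd z/2\pi\ic$.

The only limit theorem we quote is the classical law of large numbers \cite[Theorem~1.1]{BG}. It states that if continuous functions $Q_n$ converge to $Q$ uniformly on $\Delta$, then for the weights $e^{-nQ_n}$ the mean of $n^{-1}\sum_j\delta_{x_j}$ converges weak$^*$ to the equilibrium measure in the field $Q$. It implies that, uniformly in $c$,
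\begin{equation}\label{weak}
D(z)=o(N)\quad\text{as }N\to\infty,\quad\text{locally uniformly off }\Delta.
\end{equation}
Indeed, it is enough to consider sequences along which $c\to c_0$. If $c_0=0$, use $|D|\le2cN/\eta$. If $0<c_0<1$, apply the quoted theorem to $Q_n=V/c$ and use continuity in $c$. The same argument works for $c_0=1$, where $V\to0$ and $m\to-2$, so that $\omega$ tends to the arcsine distribution on $\Delta$.

\subsection{The equation and its inversion}

Given $r\le r_0$ and $f\in H^\infty(\Omega_{4r})$, let $\langle X\rangle:=\E[Xe^{\nu(f)}]$, and let $\varrho_f$ be the density of $\langle\sum_j\delta_{x_j}\rangle$. Define
\[
\tilde s:=s+f'/2,\qquad B_f:=q\cdot\big(\langle\tilde s^2\rangle-Ny\langle\tilde s\rangle\big).
\]

\begin{Lemma}\label{lem:loop}
The function $B_f$ extends holomorphically to $\Omega_{4r}$, and
\begin{equation}\label{Bbeta}
B_f(\beta)=(\beta-\alpha)\varrho_f(\beta)-\tfrac14N^2(\xi-\beta)^2M(\beta)^2\langle1\rangle.
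\end{equation}
If $\Gamma\in\{\Gamma_r,\Gamma_{2r}\}$ avoids $\xi$, then for $z$ outside $\Gamma$
\begin{equation}\label{inv}
Nw(z)\big(\langle s(z)\rangle-\langle1\rangle(\cS f)'(z)\big)=\oint_\Gamma\frac{q(\zeta)\langle\tilde s(\zeta)^2\rangle}{(\zeta-\xi)M(\zeta)(z-\zeta)}\frac{\dd\zeta}{2\pi\ic}-\frac{B_f(\xi)}{M(\xi)(z-\xi)},
\end{equation}
where the last term is omitted if $\xi$ lies outside $\Gamma$.
\end{Lemma}

\begin{proof}
Let $W=e^{-NV+f}$. Integrating $\sum_j\partial_{x_j}\big[(z-x_j)^{-1}\prod_{k<l}(x_k-x_l)^2\prod_kW(x_k)\big]$ over $\Delta^n$ gives
\[
\bigg\langle H(z)^2+\sum_j\frac{(W'/W)(x_j)}{z-x_j}\bigg\rangle=\frac{\varrho_f(\beta)}{z-\beta}-\frac{\varrho_f(\alpha)}{z-\alpha}.
\]
Up to a function holomorphic in $\Omega_{4r}$, the left-hand side equals
\[
\big\langle(H+W'/2W)^2\big\rangle=\big\langle(\tilde s-Ny/2)^2\big\rangle=B_f/q+N^2y^2\langle1\rangle/4.
\]
Multiplying by $q$ and using \eqref{qy}, we obtain the first claim and \eqref{Bbeta}. Next, by \eqref{qy} the definition of $B_f$ reads
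\[
Nw\langle\tilde s\rangle=\frac{q\langle\tilde s^2\rangle-B_f}{(\zeta-\xi)M}.
\]
Integrate this identity over $\Gamma$ against $\dd\zeta/(2\pi\ic(z-\zeta))$. On the left, \eqref{hol} allows us to replace $w\langle\tilde s\rangle$ by $w\cdot(\langle s\rangle-\langle1\rangle(\cS f)')$, which is holomorphic off $\Delta$ and vanishes at infinity. Cauchy's formula now gives \eqref{inv}.
\end{proof}

The transition at $c^*$ thus enters only through the number $B_f(\xi)$, which we shall show to be $\cO(1/\tau)$. Nothing in \eqref{inv} degenerates as $c\to0$ or $c\to1$.

\subsection{The boundary term}

We use twice the elementary fact that the mean of $\log|\im z|$ over any circle of radius $t$ is at least $\log(t/2)$.

\begin{Lemma}\label{lem:wall}
If $\xi\le\beta+N^{-2/3}$, then $|B_f(\beta)|\le C\tau^{-1}e^{2\|f\|}\,\E|e^{\nu(f)}|$.
\end{Lemma}

\begin{proof}
Either $\xi=\beta$ or $\tau=N^{-2/3}$, so $N^2(\xi-\beta)^2\le1/\tau$. Applying \eqref{chris} to the weights $e^{-NV+\re f}$ and $e^{-NV}$, we get $|\varrho_f(\beta)|\le e^{2\|f\|}\varrho_0(\beta)\,\E|e^{\nu(f)}|$. By \eqref{Bbeta}, it remains to prove that $\varrho_0(\beta)\le C/\tau$.

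Let $\deg p<n$ and $\int_\Delta|p|^2e^{-NV}\dd x=1$. The function $(p/\Phi)^2$ is bounded off $S$ and vanishes at infinity, so it is the Cauchy integral of its jump. As $|\Phi|^2=e^{N(V-\ell)}$ on $S$, it follows that
\[
|p(z)|^2\le\frac{e^{N(\ell-2V^\omega(z))}}{\pi|\im z|}.
\]
Average the logarithm of this inequality over $|z-\beta|=\tau$, and use $\ell-2V^\omega(\beta)\le V(\beta)$. This gives
\[
|p(\beta)|^2e^{-NV(\beta)}\le\frac{e^{2NJ}}\tau,\qquad J:=\int\log^+\frac\tau{\beta-x}\,\dd\omega(x).
\]
If $\delta>N^{-2/3}$, then $b=\beta-\tau$ and $J=0$. Otherwise $\tau=N^{-2/3}\ge\delta$. In this case \eqref{M} bounds the density of $\omega$ by $C\tau(b-x)^{-1/2}$ for $x\ge\beta-\tau$, whence $J\le C\tau^{3/2}=C/N$.
\end{proof}

\section{Fluctuations}

\subsection{The mean}

\begin{Lemma}\label{lem:mean}
For large $N$ we have $|D(z)|\le C\eta(z)^{-3}$ in $\Omega\setminus\Delta$. If $\xi\in\Omega$ and $\xi>\beta+N^{-2/3}$, then also $|D(\xi)|\le C/\delta$.
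\end{Lemma}

\begin{proof}
Take $f=0$. Then
\begin{equation}\label{B0}
B_0=q\cdot(D^2-NyD+v),\qquad v:=\E(s-D)^2.
\end{equation}
Here $|v|\le\eta^{-2}$ by \eqref{var}, and $v\ge0$ at real points. Write $\|\cdot\|_r$ for the maximum modulus on $\Gamma_r$.

\emph{Step 1: absorbing the quadratic term.} Fix $r\le r_0$ and suppose that $\xi\in\Omega_r$ or $\xi\notin\Omega_{3r}$. In the second case the terms $B_0(\xi)$ below are to be omitted. Formula \eqref{inv} with $\Gamma=\Gamma_{2r}$ gives
\[
N\|D\|_{3r}\le C_r\big(\|D\|_{2r}^2+1+|B_0(\xi)|\big).
\]
By Hadamard's three circles theorem and \eqref{weak}, $\|D\|_{2r}^2\le\|D\|_r\|D\|_{3r}=o(N)\|D\|_{3r}$. Absorbing this term and using \eqref{B0}, we find for large $N$ that
\begin{equation}\label{step1}
N\|D\|_{3r}+\|B_0\|_{3r}\le C_r\big(1+|B_0(\xi)|\big).
\end{equation}

\emph{Step 2: bounding $B_0(\xi)$.} Put $u(x):=B_0(x)/(x-\alpha)$. By \eqref{step1} with $r=r_0$ and Cauchy's estimate, there is a constant $\kappa\in(0,1)$, with $\beta+\kappa\in\Omega_{r_0}$, such that
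\begin{equation}\label{u}
|u(x)-u(\xi)|\le\tfrac12\big(1+|u(\xi)|\big)\qquad\text{whenever}\quad x,\xi\in[\beta,\beta+\kappa].
\end{equation}
If $\xi\le\beta+N^{-2/3}$, then \eqref{u} and Lemma~\ref{lem:wall} give $|u(\xi)|\le2|u(\beta)|+1\le CN^{2/3}$.

Suppose next that $\beta+N^{-2/3}<\xi\le\beta+\kappa/2$. Then $\xi=a=\beta+\delta$ and $y(\xi)=0$, so $u(\xi)\ge\delta D(\xi)^2$ by \eqref{B0}. We claim that
\begin{equation}\label{72}
u(\xi)\le72/\delta.
\end{equation}
The function $Y:=Ny-2D=NV'-2\E H$ is increasing on $(\beta,\alpha_2)$, and $Y(\beta+\kappa)>0$ by \eqref{M} and \eqref{weak}. By \eqref{B0}, at the point $\beta+t$ we have
\[
Y^2=N^2y^2+4u/t-4v.
\]
In particular, $Y(\xi)^2\le4u(\xi)/\delta$. Assume that \eqref{72} fails. For $\delta/6\le t\le\kappa$ we then have $u(\beta+t)\ge u(\xi)/3$ by \eqref{u}, while $4v\le4/t^2\le u(\xi)/(3t)$. Thus $Y(\beta+t)^2\ge u(\xi)/t$ for these $t$. So $Y$ has no zero on $[\beta+\delta/6,\beta+\kappa]$, and is therefore positive and increasing there. This yields
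\[
6u(\xi)/\delta\le Y(\beta+\delta/6)^2\le Y(\xi)^2\le4u(\xi)/\delta,
\]
a contradiction. Hence \eqref{72} holds, and so $0\le u(\xi)\le72N^{2/3}$ and $|D(\xi)|\le C/\delta$.

\emph{Step 3: approaching $\Delta$.} If $\xi\le\beta+\kappa/2$, take $r=r_0$. Otherwise take a fixed $r$ with $\beta+\kappa/2\notin\Omega_{3r}$. In both cases \eqref{step1}, Step~2 and the maximum principle show that $|D|\le C$ outside $\Omega_{3r}$ and $|B_0|\le CN$ inside. In $\Omega_{3r}$, \eqref{B0} now gives $|D|\,|D-Ny|\le CN|\im z|^{-2}$. But $D-Ny=\E H+Ng'-NV'$ is the Cauchy transform of a positive measure on $\Delta_1\cup\Delta_2$ of mass at least $N$. As in proofs of the semicircle law, taking imaginary parts gives $|D-Ny|\ge N|\im z|/C$. Consequently $|D(z)|\le C|\im z|^{-3}$ on bounded sets.

Averaging $\log|D|$ over the circle of radius $\eta(z)/2$ about $z$ proves the first claim. The second was proved in Step~2 for $\delta\le\kappa/2$, and follows from the first for $\delta>\kappa/2$.
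\end{proof}

\subsection{Exponential moments}

\begin{Lemma}\label{lem:clt}
There are constants $C$ and $N_0$ such that for $N\ge N_0$, $r\le r_0$ and $f\in H^\infty(\Omega_{4r})$,
\[
\big|\E e^{\nu(f)}-e^{\cQ(f)}\big|\le K\epsilon,\qquad K:=\exp\big\{Cr^{-C}(1+\|f\|)^2\big\}.
\]
\end{Lemma}

\begin{proof}
The constant $C$ in $K$ may grow from line to line. Let $X:=\re\nu(f)$, and let $\E_t$, $\Var_t$ refer to the positive weight $e^{-NV+t\re f}$. Writing $\nu(f)$ as an integral over $\Gamma_r$, we get $|\E X|\le Cr^{-6}\|f\|$ from Lemma~\ref{lem:mean} and $\Var_tX\le Cr^{-4}\|f\|^2$ from \eqref{var}. Since
\[
\partial_t^2\log\E e^{tX}=\Var_tX\qquad\text{and}\qquad|\partial_t\E_ts(z)|^2\le\Var_ts(z)\,\Var_tX,
\]
it follows that $\E e^X\le K$ and
\begin{equation}\label{second}
\E\big[e^X|s(z)|^2\big]=\E e^X\cdot\big(|\E_1s(z)|^2+\Var_1s(z)\big)\le K\big(|D(z)|^2+\eta(z)^{-2}\big).
\end{equation}
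Thus $\langle\tilde s\rangle$ and $\langle\tilde s^2\rangle$ are bounded by $K$ on $\Gamma_r$, $\Gamma_{2r}$, $\Gamma_{3r}$. In particular, $|B_f|\le KN$ in $\Omega_{3r}$ and $|B_f'|\le KN$ in $\Omega_{2r}$.

We claim that $|B_f(\xi)|\le K/\tau$ whenever $\xi\in\Omega_{2r}$. If $\xi\le\beta+N^{-2/3}$, this follows from Lemma~\ref{lem:wall} and the bound on $B_f'$, because $N(\xi-\beta)\le1/\tau$. Otherwise $y(\xi)=0$ and $\tau=\delta=\eta(\xi)$. Then \eqref{second} and Lemma~\ref{lem:mean} give $|B_f(\xi)|=|q(\xi)\langle\tilde s(\xi)^2\rangle|\le K\delta\cdot\delta^{-2}$, as claimed.

One of $\Gamma_r$, $\Gamma_{2r}$ is at distance at least $r^2/C$ from $\xi$. Using it in \eqref{inv}, we obtain
\[
\big|\langle s\rangle-\langle1\rangle(\cS f)'\big|\le K\epsilon\qquad\text{on }\Gamma_{3r}.
\]
Apply this with $tf$ in place of $f$, $0\le t\le1$, and integrate against $f(z)\,\dd z/2\pi\ic$. For $\chi(t):=\E e^{t\nu(f)}$ the result is $|\chi'(t)-2t\cQ(f)\chi(t)|\le K\epsilon$. Since $\chi(0)=1$ and $e^{|\cQ(f)|}\le K$, the lemma follows by integrating the derivative of $e^{-t^2\cQ(f)}\chi(t)$.
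\end{proof}

\section{Orthogonal polynomials with varying weights}\label{sec:op}

The next lemma is an easy case of Levinson's $\log\log$ theorem \cite{Lev}; the proof is in the spirit of \cite{Dom}.

\begin{Lemma}\label{lem:lev}
Let $A,k,d>0$. If $F$ is holomorphic in $|z-z_0|<d$ and $\log|F(z)|\le A|\im z|^{-k}$ at non-real points, then $|F(z_0)|$ is bounded by a constant depending only on $A$, $k$, $d$.
\end{Lemma}

\begin{proof}
Put $t(z):=d/2-|z-z_0|$. Let $\Lambda$ be the maximum of $t^k\log^+|F|$ on $|z-z_0|\le d/2$, attained at an interior point $z$. Choose $\vartheta=\vartheta(k)>0$ so that the strip $|\im\zeta|\le\vartheta t$ contains at most the fraction $2^{-k-1}$ of any circle of radius $t/2$. On the circle of radius $t(z)/2$ about $z$ we have $\log^+|F|\le2^k\Lambda t(z)^{-k}$, and off the strip also $\log^+|F|\le A(\vartheta t(z))^{-k}$. The mean value inequality gives $\Lambda\le\Lambda/2+A\vartheta^{-k}$.
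\end{proof}

\begin{Theorem}\label{thm:scalar}
Fix $L,d>0$. For all large $N$ and all $f\in H^\infty(\Omega)$ with $\|f\|\le L$, there is exactly one monic polynomial $p$ of degree $n$ orthogonal to $1,\dots,x^{n-1}$ with respect to $W=e^{-NV+f}$ on $\Delta$. With $\cP=\cP[f]$, it satisfies
\begin{gather}
p(z)=(1+\cO(\epsilon))\cP(z),\qquad\dist(z,S)\ge d,\label{sc1}\\
p(x)=(1+\cO(\epsilon))\cP_+(x)+(1+\cO(\epsilon))\cP_-(x),\qquad x\in[\alpha+d,b-d],\label{sc2}
\end{gather}
uniformly in $c$, $f$, $z$ and $x$.
\end{Theorem}

In the proof, constants may depend on $L$ and $d$.

\subsection{Asymptotics off the support}

By Lemma~\ref{lem:clt}, $\langle1\rangle=e^{\cQ(f)}(1+\cO(\epsilon))\ne0$. Up to a non-zero factor, $\langle1\rangle$ is the $n\times n$ Hankel determinant of the moments of $W$. So $p$ exists and is unique, and by Heine's formula \cite[Chapter~3]{Deift}
\[
p(z)=\Big\langle\prod_j(z-x_j)\Big\rangle\Big/\langle1\rangle.
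\]
Given $z\notin\Delta$, choose $r\le r_0$ comparable to $\min\{1,\eta(z)\}$ so that $\eta\le\eta(z)/2$ on $\Omega_{4r}$. The function $l_z(x):=\log\frac{z-x}{z-\alpha}$ is bounded by $C/r$ in $\Omega_{4r}$, and $\prod_j(z-x_j)=\Phi(z)e^{\nu(l_z)}$. Its Chebyshev coefficients are $-2\phi(z)^{-k}/k$ for $k\ge1$, whence
\[
\cQ(f\pm l_z)-\cQ(f)=\pm\cS f(z)-\tfrac12\log\big(1-\phi(z)^{-2}\big).
\]
Applying Lemma~\ref{lem:clt} to $f\pm l_z$, we get
\begin{equation}\label{heine}
\frac{\big\langle\prod_j(z-x_j)^{\pm1}\big\rangle}{\langle1\rangle}=\big(1+\cO(K_z\epsilon)\big)\frac{\big(\Phi e^{\cS f}\big)^{\pm1}(z)}{\sqrt{1-\phi(z)^{-2}}},\qquad K_z:=\exp\big\{C\big(1+\eta(z)^{-C}\big)\big\}.
\end{equation}
The upper sign gives \eqref{sc1} when $\eta(z)\ge1$. For the remaining $z$, apply Lemma~\ref{lem:lev} to $(p/\cP-1)/\epsilon$, which is holomorphic off $S$.

\subsection{Asymptotics on the support}

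We may assume that $b-\alpha\ge2d$, so that $c\ge C^{-1}$ by \eqref{M}. Let
\[
R(z):=\int_\Delta\frac{(pW)(x)}{z-x}\,\dd x,\qquad h:=\int_\Delta p^2W\,\dd x.
\]
Expanding $\prod_j(z-x_j)^{-1}$ in partial fractions and using Heine's formula, we see that $R(z)/h$ is the left-hand side of \eqref{heine} with the lower sign, for the same $W$ but with $n+1$ points. Now $W=e^{-N'V+(f+V/c)}$, where $N':=N+1/c$ and $cN'=n+1$. Hence \eqref{heine} applies with $N'$ and $f+V/c$ in place of $N$ and $f$. This change does not increase $\epsilon$, and it multiplies $\Phi e^{\cS f}$ by
\[
e^{(g+\cS V)/c}=(b-\alpha)\phi/4.
\]
The last identity holds because both sides are holomorphic and zero-free off $S$, are $z+\cO(1)$ at infinity, and have constant modulus on $S$ by \eqref{equil}. Since $(b-\alpha)\phi\cdot(1-\phi^{-2})/4=w$, we conclude that
\begin{equation}\label{R}
(R\cP w)(z)=h\big(1+\cO(K_z\epsilon)\big).
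\end{equation}

Fix $x_0\in[\alpha+d,b-d]$. Let $U\subset\Omega$ be the disk about $x_0$ of a fixed radius $4t\le d/2$, and let $U^\pm$ be its upper and lower halves. Continue $w_+$ analytically to $U$, and put $\theta:=\lambda/(\cP^2Ww_+)$ in $U^\pm$, with $\lambda$ from \eqref{bv}. As $|\lambda|\le Ce^{-N\ell}$, we have $|\theta|\le Ce^{N\psi}$, where $\psi:=2V^\omega+\re V-\ell$. The function $\psi$ vanishes on $S$, and its derivative in the vertical direction is $-\im y$. By \eqref{y}, $\im y(z)/\im z\ge C^{-1}$. Hence
\begin{equation}\label{theta}
|\theta(z)|\le Ce^{-N(\im z)^2/C}\le C\epsilon|\im z|^{-2}.
\end{equation}

Let $h_*:=-2\pi\ic\lambda$ and define
\[
F_\pm:=\begin{cases}R\cP w&\text{in }U^\pm,\\ h_*\,p/\cP-\theta R\cP w&\text{in }U^\mp.\end{cases}
\]
By \eqref{bv} and the Plemelj formula $R_--R_+=2\pi\ic\,pW$, both functions are holomorphic in $U$. Put $\Lambda:=|h|+|h_*|$. By \eqref{heine}--\eqref{theta}, $F_\pm$ differs from $h$ in $U^\pm$, and from $h_*$ in $U^\mp$, by at most $\Lambda\epsilon\exp\{C|\im z|^{-C}\}$. Cauchy's estimate gives a bound of the same form for $F_\pm'$ at the non-real points of $|z-x_0|<2t$. Lemma~\ref{lem:lev} improves it to $|F_\pm'|\le C\Lambda\epsilon$ for $|z-x_0|\le t$.

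Comparing the values at $x_0$ and $x_0\pm\ic t$, we find that $F_\pm(x_0)$ is within $C\Lambda\epsilon$ of both $h$ and $h_*$. Thus $\Lambda\le3|h_*|$ for large $N$, and $F_\pm(x_0)=h_*(1+\cO(\epsilon))$. Finally, the Plemelj formula and \eqref{bv} give
\[
h_*p=F_-\cP_++F_+\cP_-\qquad\text{at }x_0.
\]
This is \eqref{sc2}, and Theorem~\ref{thm:scalar} is proved.\qed

\section{Proof of Theorem~\ref{thm:main}}

Let $N=|\n|$ and $c=n_1/N$. We write $\Phi_i$, $\phi_i$, $\cS_i$, $\cP_i[\,\cdot\,]$ for the objects attached to $\Delta_i$, and $U_i$ for the corresponding domain $\Omega$. Now $\epsilon$ denotes the sum of the two quantities \eqref{eps}. By Lemma~\ref{lem:field}, it is enough to prove \eqref{main1} and \eqref{main2} with errors $\cO(\epsilon)$. Observe that, up to sign, $\Phi_{3-i}$ is the factor $e^{-NV}$ belonging to $\Delta_i$.

\subsection{The linear problem}\label{ss:linear}

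On $\mathcal H:=H^\infty(U_1)\times H^\infty(U_2)$, with the maximum norm, define
\[
T(u_1,u_2):=\big(\cS_2u_2|_{U_1},\ \cS_1u_1|_{U_2}\big).
\]
For real $x\notin\Delta_i$, the sum $\sum_{k\ge0}\hat u_k\phi_i(x)^{-k}$ is a Poisson integral, hence an average of values of $u$ on $\Delta_{c,i}$. Therefore $\diam(\cS_iu)(\Delta_{3-i})\le\frac12\diam u(\Delta_i)$. Moreover, $|\hat u_k|\le2\diam u(\Delta_i)$ for $k\ge1$, and $|\phi_i|\ge1+C^{-1}$ on $U_{3-i}$. So $|\cS_iu|\le C\diam u(\Delta_i)$ on $U_{3-i}$. It follows that $\|T^k\|\le C2^{-k}$, and thus $\|(I-T)^{-1}\|\le C$.

Let $f=(f_1,f_2)\in\mathcal H$ be the unique solution of
\begin{equation}\label{lin}
f_i=(Tf)_i+\log\rho_i-\tfrac12\log\big(1-\phi_{3-i}^{-2}\big),\qquad i\in\{1,2\}.
\end{equation}
Then $\|f\|\le C$ and $\rho_i\cP_{3-i}[f_{3-i}]=\Phi_{3-i}e^{f_i}$ in $U_i$. By \eqref{Pf} and \eqref{bv}, the functions $\cP_{\n,i}:=\cP_i[f_i]$ satisfy (a)--(c) of Section~\ref{ss:terms}.

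Conversely, given any solution of (a)--(c), put $f_i:=\log\rho_i+\log(\cP_{\n,3-i}/\Phi_{3-i})$, where the last logarithm vanishes at infinity. The ratio $\cP_{\n,i}/\cP_i[f_i]$ is bounded above and away from zero, and the product of its traces is constant. In the variable $\phi_i$ it extends by reflection to a bounded entire function, so it equals $1$. Hence $f$ solves \eqref{lin}, which proves uniqueness.

\subsection{The fixed point}

For $u\in\mathcal H$ with $\|u\|<1$, let $p_i[u]$ be the monic orthogonal polynomial of degree $n_i$ for the weight
\[
\rho_i\cP_{\n,3-i}\,e^{u_i}=\Phi_{3-i}\,e^{f_i+u_i}\qquad\text{on }\Delta_i.
\]
For large $N$, Theorem~\ref{thm:scalar} applies to it, with main term $\cP_i[f_i+u_i]=\cP_{\n,i}e^{\cS_iu_i}$. Hence the principal logarithms
\[
E(u)_{3-i}:=\log\frac{p_i[u]}{\cP_{\n,i}\,e^{\cS_iu_i}}\bigg|_{U_{3-i}}
\]
define a map $E$ from the unit ball of $\mathcal H$ into $\mathcal H$ with $\|E(u)\|\le C\epsilon$. This map is holomorphic, since the coefficients of $p_i[u]$ are rational functions of the moments with non-vanishing denominator. By Cauchy's estimate, $(I-T)^{-1}E$ is a contraction of the ball $\|u\|\le1/2$ into itself for large $N$. So the equation
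\begin{equation}\label{fix}
u=Tu+E(u)
\end{equation}
has exactly one solution in this ball, and $\|u\|\le C\epsilon$.

For this $u$, put $p_i:=p_i[u]$. By \eqref{fix}, $p_i=\cP_{\n,i}e^{u_{3-i}}$ in $U_{3-i}$. Thus the weight defining $p_i$ is $\rho_ip_{3-i}$, and $p_1p_2$ satisfies \eqref{ortho}. Since $\cS_iu_i=\cO(\epsilon)$ uniformly off $\Delta_{c,i}$, traces included, \eqref{sc1} and \eqref{sc2} become \eqref{main1} and \eqref{main2} for $P_{\n,i}:=p_i$, with errors $\cO(\epsilon)$.

\subsection{Normality}

It remains to show that $p_1p_2$ has the least possible degree. Let a polynomial $Q$ with $\deg Q<|\n|$ satisfy \eqref{ortho}. By \eqref{sc1}, the zeros of $p_i$ lie within distance $\gamma$ of $\Delta_i$. Hence for small $t$ we can write $p_1p_2+tQ=p_1^tp_2^t$, where $p_i^t$ is monic of degree $n_i$ and tends to $p_i$ as $t\to0$. Define $u^t\in\mathcal H$ by $u^t_{3-i}:=u_{3-i}+\log(p_i^t/p_i)$, so that $u^t\to u$.

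The polynomial $p_i^t$ is orthogonal with respect to $\rho_ip^t_{3-i}=\rho_i\cP_{\n,3-i}e^{u_i^t}$, so $p_i^t=p_i[u^t]$ by the uniqueness in Theorem~\ref{thm:scalar}. Therefore $u^t$ and $Tu^t+E(u^t)$ have the same exponentials. Both tend to $u$, so they are equal for small $t$. Uniqueness in \eqref{fix} gives $u^t=u$, that is, $Q\equiv0$. Hence $\n$ is normal and $P_\n=p_1p_2$.\qed

\end{document}
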